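\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Cap}{\mathrm{Cap}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Hitting probabilities for systems of KPZ fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $d$ independent KPZ fixed points, started from arbitrary profiles of at most linear growth. The probability that this $\R^d$-valued space-time field visits a set $A$ is shown to be bounded above and below by constant multiples of the $(d-5)$-dimensional capacity of $A$. At a fixed location the order of the capacity is $d-3$. In particular, points are polar if and only if $d\ge5$, and five independent interfaces can meet while six cannot. We also prove two-sided capacity bounds for level sets. The main step is a Harnack inequality: the probability that the space-time graph meets a compact set depends on the initial profile only through a bounded factor.
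\end{abstract}

\section{Introduction}

Let $\cL^1,\ldots,\cL^d$ be independent copies of the directed landscape of \textsc{Dauvergne, Ortmann, and Vir\'ag} \cite{DOV}. Let $f=(f_1,\ldots,f_d)$ be a vector of upper semicontinuous functions from $\R$ to $[-\infty,\infty[$. For $\Lambda\ge1$, call $f$ \emph{$\Lambda$-tame} if, for every $i$,
\[
 f_i(y)\le\Lambda(1+|y|)\ \text{ for all }y\in\R,
 \qquad\text{and}\qquad \max_{|y|\le\Lambda}f_i(y)\ge-\Lambda .
\]
Flat, narrow wedge and (almost surely) Brownian profiles are $\Lambda$-tame for some $\Lambda$.

Define the random field $h=(h_1,\ldots,h_d)$ by $h(0,\cdot)=f$ and
\begin{equation}\label{eq:h}
 h_i(t,x)=\sup_{y\in\R}\big\{f_i(y)+\cL^i(y,0;x,t)\big\},\qquad t>0,\ x\in\R .
\end{equation}
Each $h_i$ is the \emph{KPZ fixed point} of \textsc{Matetski, Quastel, and Remenik} \cite{MQR}; the identification is due to \textsc{Nica, Quastel, and Remenik} \cite{NQR}. This Markov process is the scaling limit that defines the Kardar--Parisi--Zhang class of growth models. In particular \cite{QS,Virag}, it governs the large-scale behavior of the non-linear stochastic heat equation with additive space-time white noise
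\[
 \frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}
 +\Big(\frac{\partial u}{\partial x}\Big)^2+\dot W .
\]
We ask which sets $A\subset\R^d$ are visited by $h$, and with what probability. A set that is almost surely not visited is called \emph{polar}.

For Brownian motion, Kakutani's theorem answers this question: the polar sets are those of capacity zero. Equally complete answers were found by \textsc{Khoshnevisan and Shi} \cite{KS} for the Brownian sheet, and by \textsc{Dalang and E.~Nualart} \cite{DN} for hyperbolic s.p.d.e.'s. Both use multiparameter martingales.

For parabolic equations, \textsc{Mueller and Tribe} \cite{MT} showed that a system of $d$ linear stochastic heat equations hits points exactly when $d<6$. \textsc{Dalang, Khoshnevisan, and E.~Nualart} \cite{DKN}, whose work is our starting point, treated general sets and non-linear drifts. They bounded hitting probabilities from below in terms of capacity and from above in terms of Hausdorff measure, both of order $d-6$. Multiplicative noise is studied in \cite{DKN2,DP,DNP}. Bounds of this type do not decide the polarity of sets of critical dimension, and even single points need separate arguments; see \textsc{Dalang, Mueller, and Xiao} \cite{DMX,DMX2} and \textsc{Hakiki, Lee, and Xiao} \cite{HLX}. The fields in these papers are Gaussian, or asymptotically Gaussian at small scales, so the non-linearity has no effect on the critical dimensions.

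The field \eqref{eq:h} is non-Gaussian at every scale. Its known comparisons with Gaussian processes concern a fixed time. \textsc{Sarkar and Vir\'ag} \cite{SV} proved that the increments of $x\mapsto h_i(t,x)$ are locally absolutely continuous with respect to Brownian motion, and \textsc{Dauvergne} \cite{Dau} proved that the density is bounded for the narrow wedge. The work closest to ours is that of \textsc{Tassopoulos and Sarkar} \cite{TS}. They proved mutual absolute continuity, and deduced a thermal capacity criterion for the graph of $x\mapsto h_i(t,x)$ to hit a set. These results do not determine what happens at exceptional times. Our main theorem does, and it has the same capacity in the upper and the lower bound.

\begin{theorem}\label{th:main}
Fix non-trivial compact intervals $I\subset\,]0,\infty[$ and $J\subset\R$, and numbers $M,\Lambda\ge1$. There is $C=C(I,J,M,\Lambda,d)$ such that the following hold for every $\Lambda$-tame $f$ and every Borel set $A\subseteq[-M,M]^d$.
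\begin{itemize}
\item[\textnormal{(a)}] $C^{-1}\Cap_{d-5}(A)\le\P\{h(I\times J)\cap A\ne\varnothing\}\le C\,\Cap_{d-5}(A)$.
\item[\textnormal{(b)}] For $t\in I$, \ $C^{-1}\Cap_{d-2}(A)\le\P\{h(\{t\}\times J)\cap A\ne\varnothing\}\le C\,\Cap_{d-2}(A)$.
\item[\textnormal{(c)}] For $x\in J$, \ $C^{-1}\Cap_{d-3}(A)\le\P\{h(I\times\{x\})\cap A\ne\varnothing\}\le C\,\Cap_{d-3}(A)$.
\end{itemize}
\end{theorem}

Part (b) is a quantitative form of the Brownian comparison just described. Parts (a) and (c) are the analogue of Kakutani's theorem for the KPZ fixed point. The exponents $5$ and $3$ replace the exponents $6$ and $4$ of \cite{DKN}. Since the bounds match, the critical cases are settled too.

\begin{corollary}\label{cor:points}
Let $f$ be $\Lambda$-tame for some $\Lambda$, and consider only times $t>0$.
\begin{itemize}
\item[\textnormal{(a)}] Points are polar for $(t,x)\mapsto h(t,x)$ if and only if $d\ge5$. For fixed $x$, they are polar for $t\mapsto h(t,x)$ if and only if $d\ge3$.
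\item[\textnormal{(b)}] The event that $h_1(t,x)=\cdots=h_d(t,x)$ for some $(t,x)$ has positive probability if and only if $d\le5$. If $x$ is fixed, the condition is $d\le3$.
\end{itemize}
\end{corollary}

The method also tells us during which sets of times a given level can be reached.

\begin{theorem}\label{th:level}
With $I,J,M,\Lambda$ as above, there is $C$ such that the following hold for every $\Lambda$-tame $f$, every $z\in[-M,M]^d$ and every compact $F\subseteq I$.
\begin{itemize}
\item[\textnormal{(a)}] For $x\in J$, \ $C^{-1}\Cap_{d/3}(F)\le\P\{z\in h(F\times\{x\})\}\le C\,\Cap_{d/3}(F)$.
\item[\textnormal{(b)}] If $d\ge3$, then $C^{-1}\Cap_{(d-2)/3}(F)\le\P\{z\in h(F\times J)\}\le C\,\Cap_{(d-2)/3}(F)$.
\end{itemize}
\end{theorem}

Here is the plan. Sections \ref{sec2} and \ref{sec3} concern a general self-similar field with stationary increments, whose initial height is distributed according to Lebesgue measure. Section \ref{sec2} derives lower bounds by the second moment method, as in \cite{DKN}. Section \ref{sec3} shows that the matching \emph{upper} bounds follow from one correlation inequality at one scale (Hypothesis {\bf A3}). The proof compares the volume swept out by the field with the sum of the volumes swept out by its pieces, an idea that goes back to \textsc{L\'evy} \cite{Levy}. This leads to the series--parallel recursion that \textsc{Lyons} \cite{Lyons} used for percolation on trees. Another general criterion for capacity bounds, with applications to loop soups and SLE, appears in \cite{Soup}.

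Most of the work is in Section \ref{sec4}, which proves the Harnack inequality (Theorem \ref{th:harnack}). The difficulty is that a small set might be hit mainly when the landscape behaves atypically. We exclude this with an inequality that bounds the best Harnack constant in terms of itself. In Section \ref{sec5} we deduce the hypotheses of Sections \ref{sec2} and \ref{sec3} from the Harnack inequality, and prove the results stated above. Two fixed-time estimates are proved in Appendices \ref{appA} and \ref{appB}.

We end with notation. Set ${\rm K}_\beta(r)=r^{-\beta}$ if $\beta>0$, ${\rm K}_0(r)=1+\log^+(1/r)$, and ${\rm K}_\beta=1$ if $\beta<0$. For a Borel set $A\subset\R^k$,
\[
 \Cap_\beta(A)=\Big[\inf_\mu\iint{\rm K}_\beta(\|y-y'\|)\,\mu(dy)\,\mu(dy')\Big]^{-1},
\]
where $\mu$ ranges over probability measures with compact support in $A$, and $\Cap_\beta(\varnothing)=0$. The Euclidean and maximum norms are $\|\cdot\|$ and $|\cdot|$. We write
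\[
 {\bf\Delta}(t,x)=|t|^{1/3}+|x|^{1/2},\qquad J_0=\{0\},\qquad J_2=[0,1].
\]
All Brownian motions and bridges have diffusion coefficient $2$. The positive finite constants $c$ and $C$ may change from line to line.

\section{Lower Bounds in Equilibrium}\label{sec2}

Let $v=\{v(t,x)\}_{t\ge0,x\in\R}$ be a continuous $\R^d$-valued random field with $v(0,0)=0$. A \emph{target} is a compact set $\Gamma\subset\R_+\times\R\times\R^d$. A function $u$ \emph{hits} $\Gamma$ if $(t,x,u(t,x))\in\Gamma$ for some $(t,x)$. Define
\begin{equation}\label{eq:C}
 \cC(\Gamma)=\int_{\R^d}\P\{z+v\text{ hits }\Gamma\}\,dz .
\end{equation}
This set function is monotone and subadditive, and $\cC(E\times A)$ is the expected volume of $A-v(E)$. We use the following hypotheses.

\begin{description}
\item[A1.] $\E[\sup_{[0,1]^2}\|v\|^d]<\infty$. For all $s\ge0$, $y\in\R$ and $r>0$, the field $(t,x)\mapsto r^{-1}[v(s+r^3t,y+r^2x)-v(s,y)]$ has the law of $v$.
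\item[A2.] There is $C$ such that, for all $(t,x)\ne(0,0)$, the vector $v(t,x)$ has a density whose value at $z$ is at most $C({\bf\Delta}(t,x)+\|z\|)^{-d}$.
\end{description}

Under {\bf A1}, $\cC$ is finite, and for all $s\ge0$, $y\in\R$, $z_0\in\R^d$ and $r>0$,
\begin{equation}\label{eq:scale}
 \cC\big(\{(s+r^3t,\,y+r^2x,\,z_0+rz):(t,x,z)\in\Gamma\}\big)=r^d\,\cC(\Gamma).
\end{equation}

\begin{theorem}\label{th:LB}
Assume {\bf A1} and {\bf A2}, and let $\kappa\in\{0,2\}$. There is $c>0$ such that:
\begin{enumerate}
\item[\textnormal{(1)}] $\cC([0,1]\times J_\kappa\times A)\ge c\,\Cap_{d-3-\kappa}(A)$ for all compact $A\subset\R^d$;
\item[\textnormal{(2)}] if $d>\kappa$, then $\cC(F\times J_\kappa\times\{0\})\ge c\,\Cap_{(d-\kappa)/3}(F)$ for all compact $F\subseteq[0,1]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu$ be a non-atomic probability measure on a compact set $E\subseteq[0,1]^2$, and let $\mu$ be a probability measure on $A$. Let $\mu_\e$ be the convolution of $\mu$ with the uniform density on $[-\e,\e]^d$, and put $Z(z)=\int\mu_\e(z+v(\xi))\,\nu(d\xi)$. Then $\int\E[Z(z)]\,dz=1$. By {\bf A1} and {\bf A2},
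\begin{equation}\label{eq:second}
 \int\E[Z(z)^2]\,dz\le C\iint\nu(d\xi)\,\nu(d\xi')\iint
 \frac{\mu_\e(y)\,\mu_\e(y')\,dy\,dy'}{({\bf\Delta}(\xi-\xi')+\|y-y'\|)^d}.
\end{equation}
By the Cauchy--Schwarz inequality, $\cC(E\times(A+[-\e,\e]^d))$ is at least the reciprocal of the right-hand side. It decreases to $\cC(E\times A)$ as $\e\downarrow0$, by dominated convergence.

For (1), let $\nu$ be uniform on $[0,1]\times J_\kappa$ and let $\beta=d-3-\kappa$. A ${\bf\Delta}$-ball of radius $\rho$ has $\nu$-measure at most $C\rho^{3+\kappa}$. Hence $\int({\bf\Delta}(\xi-\xi')+r)^{-d}\,\nu(d\xi')\le C{\rm K}_\beta(r)$. Since $\beta<d$, the average of ${\rm K}_\beta(\|\cdot\|)$ over any cube centered at $y$ is at most $C{\rm K}_\beta(\|y\|)$. So \eqref{eq:second} is at most $C\iint{\rm K}_\beta(\|y-y'\|)\,\mu(dy)\,\mu(dy')$, and we optimize over $\mu$.

For (2), take $A=\{0\}$. Let $\nu$ be the product of a probability measure $\nu_0$ on $F$, of finite energy of order $(d-\kappa)/3$, and the uniform law on $J_\kappa$. Drop the term $\|y-y'\|$ and integrate over $J_\kappa\times J_\kappa$. This bounds \eqref{eq:second} by $C\iint|t-t'|^{-(d-\kappa)/3}\,\nu_0(dt)\,\nu_0(dt')$, and we optimize over $\nu_0$.
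\end{proof}

\section{Upper Bounds in Equilibrium}\label{sec3}

We keep the setting of Section \ref{sec2}. By inclusion--exclusion, the next hypothesis is a lower bound on the measure of the event that two targets, separated in time, are both hit.

\begin{description}
\item[A3.] For every $T\ge3$ there is $c>0$ such that, for all targets $\Gamma_1\subseteq[0,1]\times[0,1]\times[0,1]^d$ and $\Gamma_2\subseteq[2,T]\times[0,1]\times[0,1]^d$,
\[
 \cC(\Gamma_1\cup\Gamma_2)\le\cC(\Gamma_1)+\cC(\Gamma_2)-c\,\cC(\Gamma_1)\,\cC(\Gamma_2).
\]
\end{description}

\begin{theorem}\label{th:UB}
Assume {\bf A1} and {\bf A3}. Let $\kappa\in\{0,2\}$ and $M\ge1$. There is $C$ such that:
\begin{enumerate}
\item[\textnormal{(1)}] $\cC([0,1]\times J_\kappa\times A)\le C\,\Cap_{d-3-\kappa}(A)$ for all compact $A\subseteq[-M,M]^d$;
\item[\textnormal{(2)}] if $d>\kappa$, then $\cC(F\times J_\kappa\times\{0\})\le C\,\Cap_{(d-\kappa)/3}(F)$ for all compact $F\subseteq[0,1]$.
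\end{enumerate}
\end{theorem}

We first record a form of the comparison between tree energies and Euclidean energies \cite{BP,PP}. Fix integers $k\ge1$ and $n\ge2$, and divide $[0,1]^k$ into $n^k$ closed subcubes of side $1/n$. For a compact $A\subseteq[0,1]^k$, let $A_i$ be the part of $A$ in the $i$th subcube, translated and dilated so that the subcube becomes $[0,1]^k$. We use the convention $0\cdot\infty=0$.

\begin{lemma}\label{lem:tree}
Let $\beta\ge0$ and $\delta>0$. Let $\varphi$ map the compact subsets of $[0,1]^k$ to $[0,\infty]$, with $\varphi(\varnothing)=\infty$. Suppose that whenever $\varphi(A)<\infty$, there is a probability vector $(\theta_i)$ such that
\begin{equation}\label{eq:rec}
 \varphi(A)\ge\delta+n^\beta\sum_i\theta_i^2\,\varphi(A_i).
\end{equation}
Then $1/\varphi(A)\le C\,\Cap_\beta(A)$, where $C=C(k,n,\beta,\delta)$.
\end{lemma}

\begin{proof}
Assume $\varphi(A)<\infty$. Iterate \eqref{eq:rec}, multiplying the weights along each branch. This assigns a mass $\theta(Q)$ to every $n$-adic cube $Q$. The unit cube has mass one, the mass of a cube is the sum of the masses of its children, and cubes of positive mass meet $A$. If $e_j$ is the sum of $\theta(Q)^2$ over the cubes of generation $j$, then
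\[
 \delta\sum_{j\ge0}n^{j\beta}e_j\le\varphi(A).
\]
Let $\mu_l$ put the mass $\theta(Q)$ at a point of $A\cap Q$, for each $Q$ of generation $l$. If $j\le l$ and two of these points are at distance less than $n^{-j}$, then the ancestors in generation $j$ of their cubes coincide or touch. Therefore
\[
 (\mu_l\otimes\mu_l)\{\|y-y'\|<n^{-j}\}\le3^ke_j .
\]
The set is open, so the bound passes to a subsequential weak limit $\mu$, which is carried by $A$. Finally, ${\rm K}_\beta(r)\le C+C\sum_{j\ge0}n^{j\beta}\1_{\{r<n^{-j}\}}$ and $e_0=1$. Thus $\mu$ has energy at most $C\varphi(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:UB}]
We begin with (1). Let $\beta=d-3-\kappa$. If $\beta<0$, the claim follows from the finiteness of $\cC$, so let $\beta\ge0$. By subadditivity and \eqref{eq:scale} we may assume $A\subseteq[0,1]^d$. Put
\[
 W(A)=\cC([0,8]\times4J_\kappa\times A),\qquad
 \sigma=2^{3+\kappa}\,\cC([0,1]\times J_\kappa\times A).
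\]
The set $[0,8]\times4J_\kappa$ is a union of $2^{3+\kappa}$ translates of $[0,1]\times J_\kappa$. Apply {\bf A3} to $[0,1]\times J_\kappa\times A$ and $[2,3]\times J_\kappa\times A$, and use subadditivity for the other translates. This gives $W(A)\le\sigma-c\sigma^2$. Next, split $A$ with $k=d$ and $n=2$. By \eqref{eq:scale} with $r=1/2$, we have $\sigma\le2^{-\beta}\sum_iW(A_i)$. If $W(A)>0$, let $\theta_i=W(A_i)/\sum_jW(A_j)$. Then
\[
 \frac1{W(A)}\ge c+\frac1\sigma\ge c+\frac{2^\beta}{\sum_iW(A_i)}
 =c+2^\beta\sum_i\frac{\theta_i^2}{W(A_i)} .
\]
Lemma \ref{lem:tree} with $\varphi=1/W$ proves (1).

For (2), let $b=72$, $k=1$, $n=b^3$ and $\beta=(d-\kappa)/3$, so that $n^\beta\ge72$. Put $V(F)=\cC(F\times J_\kappa\times\{0\})$, and suppose $V(F)>0$. Cut time into intervals of length $b^{-3}$, and cut $J_\kappa$ into $b^\kappa$ translates of $b^{-2}J_\kappa$. On each piece of the target over the $i$th time interval, $\cC$ takes the value $b^{-d}V(F_i)$. Let
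\[
 \sigma=n^{-\beta}\sum_iV(F_i),\qquad
 \theta_i=\frac{V(F_i)}{\sum_jV(F_j)},\qquad
 \Theta=\max_{|i-j|\ge2}\theta_i\theta_j .
\]
Apply {\bf A3}, rescaled and with $T=n$, to two pieces that realize $\Theta$ and lie over the same translate of $b^{-2}J_\kappa$. We get $V(F)\le\sigma-c\sigma^2\Theta$, and hence
\[
 \frac1{V(F)}\ge c\,\Theta+n^\beta\sum_i\frac{\theta_i^2}{V(F_i)} .
\]
Let $\delta=\min\{1/V([0,1]),\,c/(4n^2)\}$ and $\varphi=1/V-\delta\ge0$. Then
\[
 \varphi(F)\ge\Big[c\,\Theta+\delta\Big(n^\beta\sum_i\theta_i^2-1\Big)\Big]
 +n^\beta\sum_i\theta_i^2\,\varphi(F_i).
\]
The bracket is at least $\delta$. Indeed, if some $\theta_i\ge1/6$, then $n^\beta\sum_i\theta_i^2\ge2$. Otherwise, choose $i$ with $\theta_i\ge1/n$. The indices $j$ with $|i-j|\ge2$ carry mass at least $1/2$, so $c\,\Theta\ge c/(2n^2)\ge2\delta$. Lemma \ref{lem:tree} now gives $V(F)\le1/\varphi(F)\le C\,\Cap_\beta(F)$.
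\end{proof}

\section{A Harnack Inequality}\label{sec4}

We return to \eqref{eq:h}. Write $\P_f$ for the probability when the initial profile is $f$, and $\cF_t$ for the $\sigma$-field generated by the landscapes between times $0$ and $t$. Let $\bar\cL^i(y,s;x,t)=\cL^i(y,s;x,t)+(x-y)^2/(t-s)$. We use three known facts.

\begin{description}
\item[L1.] \cite[Section 10]{DOV} The landscape is continuous on $\{s<t\}$ and independent over disjoint time intervals. For $s<s'<t$,
\[
 \cL(y,s;x,t)=\max_{y'}\{\cL(y,s;y',s')+\cL(y',s';x,t)\}.
\]
Its law is invariant under translations of time and of space, under spatial reflection, and under the scaling $\cL\mapsto r^{-1}\cL(r^2y,r^3s;r^2x,r^3t)$.
\item[L2.] \cite[Theorem 4.5]{MQR} Let $B$ be a two-sided Brownian motion in $\R^d$ with $B(0)=0$, independent of the landscapes. If $f=B$, then $h(t,\cdot)-h(t,0)$ has the law of $B$ for every $t$.
\item[L3.] Fix $0\le s<t_0<T$ and $\e\in\,]0,1/4]$. There is a random variable $\Xi\ge1$ with finite moments of all orders such that, for all $i$, all $t,t'\in[t_0,T]$, all $x,y\in\R$ and $|x'-x|\le1$, with $\omega=1+|x|+|y|$,
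\begin{align*}
 |\bar\cL^i(y,s;x,t)|&\le\Xi\,\omega^\e,\\
 |\bar\cL^i(y,s;x,t)-\bar\cL^i(y,s;x',t)|&\le\Xi\,\omega^\e\,|x-x'|^{1/2-\e},\\
 |\bar\cL^i(y,s;x,t)-\bar\cL^i(y,s;x,t')|&\le\Xi\,\omega\,|t-t'|^{1/4}.
\end{align*}
\end{description}

The first bound in {\bf L3} is a weak form of \cite[Corollary 10.7]{DOV}. The modulus of continuity in \cite[Proposition 10.5]{DOV}, with a union bound over boxes of size $2^j$, gives the second bound. It also gives the third when $|t-t'|\le c\,\omega^{-3}$. For larger $|t-t'|$, the third bound follows from the first.

By {\bf L1}, $h$ is a Markov process. Approximating stopping times from above and using the continuity of the landscape shows that it is strong Markov.

From now on, $v$ is the field $h$ started from $B$, and $\cC$ is given by \eqref{eq:C}. By {\bf L1}, {\bf L2} and Brownian scaling, $v$ has the invariance required in {\bf A1}. Its continuity and integrability follow from this invariance, together with Lemma \ref{lem:tame} and \eqref{eq:U} below. Thus {\bf A1} holds. Let $m$ be the $\sigma$-finite law of $z+B$ when $z$ has Lebesgue distribution, and let $\P_m=\int\P_f\,m(df)$. If $H(\Gamma)$ denotes the event that $h$ hits $\Gamma$, then $\cC(\Gamma)=\P_m(H(\Gamma))$.

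\begin{theorem}\label{th:harnack}
Fix a compact set $\mathscr D\subset\,]0,\infty[\,\times\R\times\R^d$ and $\Lambda\ge1$. There is $C$ such that, for every $\Lambda$-tame $f$ and every target $\Gamma\subseteq\mathscr D$,
\[
 C^{-1}\cC(\Gamma)\le\P_f(H(\Gamma))\le C\,\cC(\Gamma).
\]
\end{theorem}

The proof occupies the rest of this section. We begin with two pathwise estimates. Define
\[
 Y(s,t)=\max_i\ \sup_{x,y\in\R}\frac{|\bar\cL^i(y,s;x,t)|}{1+|x|+|y|}.
\]

\begin{lemma}\label{lem:tame}
Fix $0<t_0<T$. There is $C$ with the following property. If $t\in[t_0,T]$, $f$ is $\Lambda$-tame and $Y(0,t)\le\Lambda$, then for all $i$ and $x$,
\[
 -C(\Lambda+|x|)^2\le h_i(t,x)\le C\Lambda(\Lambda+|x|),
\]
and the supremum in \eqref{eq:h} may be restricted to $|y|\le C(\Lambda+|x|)$.
\end{lemma}

\begin{proof}
The expression in braces in \eqref{eq:h} is at most
\[
 \Lambda(2+3|x|+2|x-y|)-\frac{(x-y)^2}{T}\le C\Lambda(\Lambda+|x|)-\frac{(x-y)^2}{2T}.
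\]
At a point $|y|\le\Lambda$ with $f_i(y)\ge-\Lambda$, it is at least $-C(\Lambda+|x|)^2$. All three claims follow.
\end{proof}

For continuous $f:\R\to\R^d$, set
\[
 w(f)=1+\max_i\ \sup_{y\in\R}\frac{f_i(y)-f_i(0)}{1+|y|}.
\]
Then $f-f(0)$ is $w(f)$-tame, and $w(B)$ has moments of all orders. Until the proof of Theorem \ref{th:harnack} itself, profiles are continuous with $w(f)<\infty$, and targets lie in $R\times\R^d$, where
\[
 R=[3,4]\times[0,1].
\]
Fix $p=2d+12$ and $\e=1/(5p)$. Let $\Xi$ be the larger of the two variables given by {\bf L3} for $(s,t_0,T)=(0,1,4)$ and $(1,2,4)$. For $t\in[2,4]$, define
\[
 U(t)=\max\{w(f),\,Y(0,1),\,Y(1,t)\}.
\]
This process is adapted, and
\begin{equation}\label{eq:Uholder}
 U(t)\le w(f)\,\Xi,\qquad|U(t)-U(t')|\le\Xi\,|t-t'|^{1/4}.
\end{equation}
Apply Lemma \ref{lem:tame} between times $0$ and $1$, and then between times $1$ and $t$. We find $C_0\ge1$ such that, for $(t,x)\in R$,
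\begin{equation}\label{eq:U}
 |h(t,x)-f(0)|\le C_0U(t)^4,
 \quad\text{and \eqref{eq:h} may be restricted to }|y|\le C_0U(t)^2 .
\end{equation}

\begin{lemma}\label{lem:zoom}
Let $s\in[2,4]$, $x\in[0,1]$, $r\in\,]0,1]$ and $\tilde f(y)=r^{-1}h(s,x+r^2y)$. Then
\[
 w(\tilde f)\le C\,\Xi^2\big(r\,w(f)^2+r^{-2\e}\,w(f)^\e\big).
\]
\end{lemma}

\begin{proof}
We may assume $f(0)=0$, and we use Lemma \ref{lem:tame} with $\Lambda=w(f)\Xi$. If $|\zeta|\ge1$, it gives $h_i(s,x+\zeta)-h_i(s,x)\le C\Lambda^2|\zeta|$. If $|\zeta|\le1$, both suprema may be restricted to $[-C\Lambda,C\Lambda]$, so {\bf L3} gives
\[
 h_i(s,x+\zeta)-h_i(s,x)\le C\Lambda|\zeta|+C\,\Xi\,\Lambda^\e|\zeta|^{1/2-\e}.
\]
Put $\zeta=r^2y$ and divide by $r(1+|y|)$.
\end{proof}

Let $H_K(\Gamma)$ be the event that $(t,x,h(t,x))\in\Gamma$ for some $(t,x)$ with $U(t)\le K$. Define $H^K(\Gamma)$ in the same way with $U(t)>K$, so that $H(\Gamma)=H_K(\Gamma)\cup H^K(\Gamma)$. Let
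\[
 \cS_K=\{f:\ w(f)\le K,\ |f(0)|\le K\}.
\]
Choose $K_0\ge1$ so that $\P\{Y(0,1)\le K_0\}>0$ and $\P\{w(B)\le K_0\}>0$. Then $0<m(\cS_K)<\infty$ for $K\ge K_0$.

Let $m_a$ be the $\sigma$-finite law on $C([-a,a])$ of a real Brownian motion whose value at $-a$ has Lebesgue distribution. The next lemma is the only place where the appendices are used.

\begin{lemma}\label{lem:regular}
For $K\ge K_0$ there is $C_K$ such that, for all $f,f'\in\cS_K$ and all $\Gamma$,
\[
 \P_f(H_K(\Gamma))\le C_K\,\P_{f'}(H(\Gamma)).
\]
\end{lemma}

\begin{proof}
Profiles in $\cS_K$ are $2K$-tame. Using Lemma \ref{lem:tame}, choose the following constants in turn; they depend only on $K$.
\begin{itemize}
\item $\Lambda\ge K$ is such that, on $\{Y(0,1)\le K\}$, every $2K$-tame profile gives $h_i(1,0)\ge-\Lambda$ and $h_i(1,y)\le\Lambda(1+|y|)$ for all $y$.
\item $a\ge1$ is such that, if $(t,x)\in R$, $Y(1,t)\le K$ and $h(1,\cdot)$ is $2\Lambda$-tame, then $h(t,x)=h^g(t,x)$. Here $g$ is the restriction of $h(1,\cdot)$ to $[-a,a]$, and
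\[
 h_i^g(t,x)=\max_{|y|\le a}\{g_i(y)+\cL^i(y,1;x,t)\}.
\]
\item $b,M\ge1$ are such that, on $\{Y(0,1)\le K\}$ and for $f\in\cS_K$, we have $g_i\ge-M$, and $g$ does not change if $f$ is replaced by $-\infty$ outside $[-b,b]$.
\end{itemize}
Let $\cT$ be the set of $\gamma\in C([-a,a])$ such that $\gamma(0)\ge-\Lambda$ and $-M\le\gamma(y)\le\Lambda(1+|y|)$ for all $y$. For non-random $g\in\cT^d$, let
\[
 \pi(g)=\P\big\{(t,x,h^g(t,x))\in\Gamma\text{ and }Y(1,t)\le K\text{ for some }(t,x)\big\}.
\]
The event in this formula depends only on the landscapes after time $1$.

On $H_K(\Gamma)$, the function $g$ produced by the truncated profile lies in $\cT^d$, and the event that defines $\pi(g)$ occurs. Proposition \ref{pr:upper}, applied to each of the independent coordinates, gives
\[
 \P_f(H_K(\Gamma))\le C\int_{\cT^d}\pi\,dm_a^{\otimes d}.
\]
Now start from $f'$. If $g\in\cT^d$, if $h_i(1,y)\le2\Lambda(1+|y|)$ for all $i$ and $y$, and if the event that defines $\pi(g)$ occurs, then $h$ hits $\Gamma$. The hypothesis of Proposition \ref{pr:lower} holds by the choice of $K_0$ and $\Lambda$. That proposition gives
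\[
 \P_{f'}(H(\Gamma))\ge c\int_{\cT^d}\pi\,dm_a^{\otimes d}.\qedhere
\]
\end{proof}

We next show that the hits with $U(t)>K$ are rare in comparison with $\cC(\Gamma)$, however small $\cC(\Gamma)$ may be.

\begin{proposition}\label{pr:tail}
For every $q\ge4(6+d+p)$ there is $C$ such that, for all $f$, all $\Gamma$ and all $K>0$,
\begin{align}
 \P_f(H(\Gamma))&\le C\,w(f)^p\,\cC(\Gamma),\label{eq:upper}\\
 \P_f(H^K(\Gamma))&\le C\,K^{-q}\,w(f)^{2p+q}\,\cC(\Gamma).\label{eq:tail}
\end{align}
\end{proposition}

\begin{proof}
Fix $\eta>0$, write $\cC_\eta=\cC+\eta$, and define
\[
 N=\sup_{f,\Gamma}\frac{\P_f(H(\Gamma))}{w(f)^p\,\cC_\eta(\Gamma)}\le\frac1\eta .
\]
We shall bound $N$ uniformly in $\eta$. No constant below depends on $\eta$.

\medskip
\emph{Step 1: Restarting at a smaller scale.} For $k\ge1$ and $r=2^{-k}$, tile $R$ by the $r^{-5}$ boxes $R'=[t',t'+r^3]\times[x',x'+r^2]$ of generation $k$. For such a box, put
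\[
 s(R')=t'-3r^3\in[2,4],\qquad f_{R'}(y)=r^{-1}h(s(R'),x'+r^2y),\qquad
 \Gamma_{R'}=\Gamma\cap(R'\times\R^d).
\]
Rescaling by $r^{-1}$ about $(s(R'),x')$ maps $R'$ onto $R$. By \eqref{eq:scale}, the value of $\cC$ on the image of $\Gamma_{R'}$ is at most $r^{-d}\cC(\Gamma)$. The Markov property and scale invariance therefore give
\begin{equation}\label{eq:restart}
 \P_f\big(H(\Gamma_{R'})\mid\cF_{s(R')}\big)\le N\,r^{-d}\,w(f_{R'})^p\,\cC_\eta(\Gamma).
\end{equation}

\emph{Step 2: Steep profiles.} Write $w=w(f)$, and choose $k$ so that $w^{-2}/4<r\le w^{-2}/2$. By Lemma \ref{lem:zoom}, $w(f_{R'})\le C\Xi^2w^{5\e}$. Take expectations in \eqref{eq:restart} and sum over the boxes:
\[
 \P_f(H(\Gamma))\le C_1N\,w^{2(5+d)+5\e p}\,\cC_\eta(\Gamma)=C_1N\,w^{p-1}\,\cC_\eta(\Gamma).
\]
So the ratio in the definition of $N$ is at most $N/2$ whenever $w\ge2C_1$.

\medskip
\emph{Step 3: Hits at which $U$ is large.} Let $R'$ be a box of generation $k$, and let $R''$ be its parent. Then $0<s(R')-s(R'')\le32\cdot8^{-k}$ when $k\ge2$. Define
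\[
 G(R')=\big\{U(s(R'))-U(s(R''))>\tfrac13K2^{-k/2}\big\}\in\cF_{s(R')},
\]
where $U(s(R''))$ is read as $0$ when $k=1$. By \eqref{eq:Uholder},
\begin{equation}\label{eq:G}
 G(R')\subseteq\{w\,\Xi\ge cK2^{k/4}\}.
\end{equation}
Suppose $(t,x)\in R$ and $U(t)>K$. Choose nested boxes $R_1\supset R_2\supset\cdots$ that contain $(t,x)$, one in each generation. Then $U(s(R_k))\to U(t)$. Since $\frac13\sum_{k\ge1}2^{-k/2}<1$, some $G(R_k)$ occurs. Hence
\[
 H^K(\Gamma)\subseteq\bigcup_{R'}\big(G(R')\cap H(\Gamma_{R'})\big).
\]
As $G(R')$ is determined at time $s(R')$, we may apply \eqref{eq:restart} to each term. Lemma \ref{lem:zoom} gives $w(f_{R'})\le C\Xi^2w^22^k$. With \eqref{eq:G}, we obtain
\begin{equation}\label{eq:step3}
\begin{split}
 \P_f(H^K(\Gamma))&\le CN\,\cC_\eta(\Gamma)\sum_{k\ge1}2^{k(5+d+p)}\,w^{2p}\,
 \E\Big[\Xi^{2p}\Big(\frac{w\,\Xi}{K2^{k/4}}\Big)^q\Big]\\
 &\le C_2N\,K^{-q}\,w^{2p+q}\,\cC_\eta(\Gamma).
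\end{split}
\end{equation}

\emph{Step 4: Conclusion.} Fix $K\ge\max\{K_0,2C_1\}$ so large that $C_2K^{-q}(2C_1)^{2p+q}\le1/2$. Suppose $w(f)\le2C_1$. After translating both $f$ and $\Gamma$ in the height variable, we may assume $f(0)=0$, so that $f\in\cS_K$. Integrating Lemma \ref{lem:regular} over $f'\in\cS_K$ with respect to $m$ gives $\P_f(H_K(\Gamma))\le C_3\,\cC(\Gamma)$. Together with \eqref{eq:step3}, this yields
\[
 \P_f(H(\Gamma))\le(C_3+N/2)\,\cC_\eta(\Gamma).
\]
In view of Step 2, $N\le C_3+N/2$. Since $N$ is finite, $N\le2C_3$. Let $\eta\downarrow0$ in the definition of $N$ and in \eqref{eq:step3}.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $M\ge1$. For all sufficiently large $K$ and all targets $\Gamma\subseteq R\times[-M,M]^d$,
\[
 \int_{\cS_K}\P_f(H_K(\Gamma))\,m(df)\ge\tfrac12\,\cC(\Gamma).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:U}, a hit with $U(t)\le L$ requires $|f(0)|\le M+C_0L^4$. Let $K_1\ge1$, and sort the hits with $U(t)>K_1$ according to the dyadic size of $U(t)/K_1$. Since $w(B)$ has all moments, \eqref{eq:tail} gives
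\[
 \P_m(H^{K_1}(\Gamma))\le C\,\cC(\Gamma)\sum_{j\ge0}\big(M+(2^jK_1)^4\big)^d\,(2^jK_1)^{-q}.
\]
As $q>4d$, this is at most $\cC(\Gamma)/2$ for a suitable $K_1=K_1(M)$. Then $\P_m(H_{K_1}(\Gamma))\ge\cC(\Gamma)/2$. On $H_{K_1}(\Gamma)$ we have $f\in\cS_K$ for every $K\ge M+C_0K_1^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:harnack}]
Cover the space-time projection of $\mathscr D$ by finitely many boxes $R'=[t',t'+r^3]\times[x',x'+r^2]$, say $n$ of them. Here $r$ is fixed and so small that every $s(R')=t'-3r^3$ is positive. Define $f_{R'}$ and $\Gamma_{R'}$ as in Step 1 above. By Lemma \ref{lem:tame} and {\bf L3}, $f_{R'}$ is continuous, and every moment of $w(f_{R'})+|f_{R'}(0)|$ is bounded uniformly over $\Lambda$-tame $f$. Let $\tilde\Gamma_{R'}$ be the rescaled image of $\Gamma_{R'}$. It lies in $R\times[-M,M]^d$ for some $M=M(\mathscr D)$, and
\[
 \P_f(H(\Gamma_{R'}))=\E\big[\P_{f_{R'}}(H(\tilde\Gamma_{R'}))\big],\qquad
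 \cC(\tilde\Gamma_{R'})=r^{-d}\,\cC(\Gamma_{R'}).
\]
The upper bound follows from \eqref{eq:upper} by summing over the boxes.

For the lower bound, pick a box with $\cC(\Gamma_{R'})\ge\cC(\Gamma)/n$. Take $K=K(\mathscr D,\Lambda)\ge K_0$ so large that Lemma \ref{lem:local} applies and $\P\{f_{R'}\in\cS_K\}\ge1/2$. On the event $\{f_{R'}\in\cS_K\}$, Lemmas \ref{lem:local} and \ref{lem:regular} give
\[
 \tfrac12\,\cC(\tilde\Gamma_{R'})\le C_K\,m(\cS_K)\,\P_{f_{R'}}(H(\tilde\Gamma_{R'})).
\]
Taking expectations completes the proof.
\end{proof}

\section{The Case of the KPZ Fixed Point}\label{sec5}

\begin{proposition}\label{pr:hyp}
The field $v$, that is, $h$ started from $B$, satisfies {\bf A1}, {\bf A2} and {\bf A3}.
\end{proposition}

\begin{proof}
Hypothesis {\bf A1} was checked in Section \ref{sec4}.

\medskip\noindent\emph{Verification of {\bf A2}.}
The coordinates are independent. So it suffices to show that, for $d=1$ and every $q$, the density of $v(t,x)$ is at most $C_q{\bf\Delta}^{-1}(1+|z|/{\bf\Delta})^{-q}$, where ${\bf\Delta}={\bf\Delta}(t,x)$. For $t=0$ the law is Gaussian. For $t>0$, scaling and reflection reduce the claim to $t=3$ and $x\ge0$, and then ${\bf\Delta}$ is comparable to $(1+x)^{1/2}$.

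The variable $v(3,x)$ has the law of $h(3,0)$ for the profile $f=B(x+\cdot)$. Let $\eta\in\,]0,1]$ and $\Gamma=\{(3,0)\}\times[z,z+\eta]$, so that $\cC(\Gamma)=\eta$. Let $G=\{C_0U(3)^2\le x/2\}$.

On $H(\Gamma)\setminus G$, \eqref{eq:U} implies $U(3)^4>c(1+x+|z-B(x)|)$. Apply \eqref{eq:tail} conditionally on $B$, with $4q$ in place of $q$. For all large $q$ we get
\[
 \P(H(\Gamma)\setminus G)\le C_q\,\eta\,\E\big[w(f)^{2p+4q}(1+x+|z-B(x)|)^{-q}\big]
 \le C_q\,\eta\,(1+x+|z|)^{-q}.
\]
The last step uses $1+x+|z|\le(1+x+|z-B(x)|)\big(1+|B(x)|/(1+x)\big)$.

The event $G$ is empty unless $x\ge2$. On $G$, \eqref{eq:U} shows that $h(3,0)=B(x/2)+X$, where
\[
 X=\sup_{y\ge-x/2}\{B(x+y)-B(x/2)+\cL(y,0;0,3)\}.
\]
The variable $X$ is independent of $B(x/2)$. Moreover,
\[
 \cL(0,0;0,3)\le X-[B(x)-B(x/2)]\le C_0U(3)^4,
\]
so each moment of $X/\sqrt x$ is bounded for $x\ge2$. Conditioning on $X$ and using the Gaussian density of $B(x/2)$, we find
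\[
 \P(H(\Gamma)\cap G)\le C_q\,\eta\,x^{-1/2}\big(1+|z|/\sqrt x\big)^{-q}.
\]
The two estimates prove {\bf A2}.

\medskip\noindent\emph{Verification of {\bf A3}.}
By \eqref{eq:scale} we may shift both targets by three units of time. Then $\Gamma_1\subseteq R\times[0,1]^d$, and $\Gamma_2$ lies over the time interval $[5,T+3]$. Take $K$ from Lemma \ref{lem:local} with $M=1$. Let $\tau$ be the first $t\in[3,4]$ such that $U(t)\le K$ and $(t,x,h(t,x))\in\Gamma_1$ for some $x$, with $\tau=\infty$ if there is none. Both conditions are closed, so $\tau$ is a stopping time and $\{\tau\le4\}=H_K(\Gamma_1)$.

Suppose $f\in\cS_K$ and $\tau\le4$. Two applications of Lemma \ref{lem:tame} show that $h(\tau,\cdot)$ is $\Lambda$-tame for a constant $\Lambda=\Lambda(K)$. The shift of $\Gamma_2$ by $-\tau$ in time lies in $[1,T]\times[0,1]\times[0,1]^d$, and this shift does not change $\cC$. The strong Markov property, Theorem \ref{th:harnack} and Lemma \ref{lem:local} give
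\[
 \P_m\big(H(\Gamma_1)\cap H(\Gamma_2)\big)\ge c\,\cC(\Gamma_2)\int_{\cS_K}\P_f(H_K(\Gamma_1))\,m(df)
 \ge\frac c2\,\cC(\Gamma_1)\,\cC(\Gamma_2).
\]
The left-hand side equals $\cC(\Gamma_1)+\cC(\Gamma_2)-\cC(\Gamma_1\cup\Gamma_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
First let $A$ be compact. By Theorem \ref{th:harnack}, the three probabilities are comparable to $\cC(I\times J\times A)$, $\cC(\{t\}\times J\times A)$ and $\cC(I\times\{x\}\times A)$, respectively. Any non-trivial compact interval is covered by finitely many translates of any other. By subadditivity and \eqref{eq:scale}, we may therefore replace $I$ and $J$ by $[0,1]$, and $x$ by $0$. Parts (a) and (c) now follow from Proposition \ref{pr:hyp} and Theorems \ref{th:LB}(1) and \ref{th:UB}(1), with $\kappa=2$ and $\kappa=0$. In (b), $\cC(\{t\}\times[0,1]\times A)$ is the mean volume of the Wiener sausage $A-B([0,1])$. It is classical that this is comparable to $\Cap_{d-2}(A)$, uniformly over $A\subseteq[-M,M]^d$; see \textsc{Hawkes} \cite{Hawkes}.

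For a Borel set $A$, Choquet's capacitability theorem shows that each hitting probability is the supremum of those of the compact subsets of $A$. The same is true of $\Cap_\beta(A)$ by definition.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:points}]
A point has positive $\beta$-dimensional capacity if and only if $\beta<0$. A non-trivial segment of the diagonal $\{z_1=\cdots=z_d\}$ has positive $\beta$-dimensional capacity if and only if $\beta<1$. Apply Theorem \ref{th:main} for countably many choices of $I$, $J$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:level}]
By Theorem \ref{th:harnack}, it suffices to estimate $\cC(F\times\{x\}\times\{z\})$ and $\cC(F\times J\times\{z\})$. By \eqref{eq:scale} we may assume that $F\subseteq[0,1]$, $x=0$ and $z=0$; the rescaling multiplies the capacities by a constant. As before, we may take $J=[0,1]$. Now use Proposition \ref{pr:hyp} and Theorems \ref{th:LB}(2) and \ref{th:UB}(2).
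\end{proof}

\appendix

\section{Appendix: An Upper Bound on the Law of a Profile}\label{appA}

In both appendices $d=1$, and we abbreviate $h(1,x)$ to $h(x)$. For $E\subseteq C([-a,a])$, ``$h\in E$'' refers to the restriction of $h$ to $[-a,a]$. We need to compare heights, and not only increments, with $m_a$. For the narrow wedge, stronger upper bounds are in \cite{Dau}. The proof below applies the path-switching argument of \textsc{Karlin and McGregor} \cite{KM} to the determinantal formula of \cite{MQR}.

\begin{proposition}\label{pr:upper}
Fix $a,b,M,M'\ge1$. There is $C$ with the following property. If $f\not\equiv-\infty$ is upper semicontinuous, $f\le M'$, and $f=-\infty$ outside $[-b,b]$, then
\[
 \P\{h\in E\}\le C\,m_a(E)\qquad\text{for all Borel sets }E\subseteq\{g\in C([-a,a]):\ g\ge-M\}.
\]
\end{proposition}

\begin{proof}
Increasing $b$ by one, we may assume $f=-\infty$ near $\pm b$. Let $\lambda=a+b$ and $\sigma(z)=e^{\lambda z-2\lambda^3/3}\,{\rm Ai}(\lambda^2-z)$, which is the convolution kernel of $\exp(-\lambda\partial^2+\partial^3/3)$. Define
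\[
 \cK(u,u')=\int\1_{\{\gamma(y)\le f(y)\text{ for some }y\}}\ \sigma(\gamma(-b)-u)\,\sigma(\gamma(b)-u')\,m_b(d\gamma).
\]
In the notation of \cite[Section 4]{MQR}, this is the kernel of $e^{-a\partial^2}\mathbf K_1^{{\rm hypo}(f)}e^{-a\partial^2}$. Given $x_1,\ldots,x_n\in[-a,a]$ and levels $z_1,\ldots,z_n$, let $O$ be the set of $g\in C([-a,a])$ such that $g(x_j)>z_j$ for some $j$. Let $P^O$ be the density of $(g(-a),g(a))$ under the restriction of $m_a$ to $O$. The path integral formula \cite[Proposition 4.3]{MQR} states that $\P\{h\notin O\}=\det({\rm Id}-P^O\cK)_{L^2(\R)}$. Its Fredholm series is
\begin{equation}\label{eq:fred}
 \P\{h\notin O\}=\sum_{k\ge0}\frac{(-1)^k}{k!}\,\mu_k(O^k),\qquad
 \mu_k(dg)=\det\big[\cK(g_i(a),g_j(-a))\big]_{i,j=1}^k\ \prod_{i=1}^km_a(dg_i).
\end{equation}

We have $|\sigma(z)|\le e^{\lambda z}$. Since the oscillation of Brownian motion has Gaussian tails, $e^{\lambda(\gamma(-b)+\gamma(b))}$ is $m_b$-integrable on $\{\min\gamma\le M'\}$. Hence $|\cK(u,u')|\le Ce^{-\lambda(u+u')}$. By Hadamard's inequality,
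\begin{equation}\label{eq:had}
 |\mu_k|(dg)\le C^kk^{k/2}\prod_{i=1}^ke^{-\lambda(g_i(-a)+g_i(a))}\,m_a(dg_i).
\end{equation}
Let $\ell=-M-1$ and $\Omega=\{g:\max g\ge\ell\}$. For the same reason as before, $e^{-\lambda(g(-a)+g(a))}$ is $m_a$-integrable on $\Omega$. Thus $|\mu_k|(\Omega^k)\le C^kk^{k/2}$.

We claim that, for every bounded Borel function $\Phi$ on $C([-a,a])$,
\begin{equation}\label{eq:law}
 \E[\Phi(\ell\vee h)]=\sum_{k\ge0}\frac1{k!}\sum_{V\subseteq\{1,\ldots,k\}}(-1)^{k-|V|}
 \int_{\Omega^k}\Phi\Big(\ell\vee\max_{i\in V}g_i\Big)\,\mu_k(dg).
\end{equation}
Both sides define finite signed measures, and both equal $1$ when $\Phi=1$. So it suffices to take $\Phi=1-\1_O$ with $O$ as above. If some $z_j<\ell$, both sides vanish. Otherwise $O\subseteq\Omega$, the alternating sum of the integrands equals $\prod_i(-\1_O(g_i))$, and \eqref{eq:law} reduces to \eqref{eq:fred}.

Now take $\Phi=\1_E$, and fix $k$ and $V$. Consider the configurations in which two paths with indices in $V$ meet at a height at least $\ell$. At the leftmost such meeting, exchange the continuations of the two paths; if there are several pairs, use the lexicographically first. This map is an involution. It preserves $m_a^{\otimes k}$, by the strong Markov property. It preserves $\Omega^k$, because both paths reach height $\ell$ at the meeting point. It preserves $\max_{i\in V}g_i$, and it exchanges two rows of the determinant. These configurations therefore contribute zero.

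In any other configuration with $\ell\vee\max_{i\in V}g_i\in E$, the maximum exceeds $\ell$ everywhere, so it is attained at each point by a single index. By continuity this index is constant, and so $g_i\in E$ for some $i$. By \eqref{eq:had},
\[
 \P\{h\in E\}\le\sum_{k\ge1}\frac{k\,2^kC^kk^{k/2}}{k!}\ e^{2\lambda M}\,m_a(E),
\]
and the series converges.
\end{proof}

\section{Appendix: A Lower Bound on the Law of a Profile}\label{appB}

Like \cite{SV,TS}, we use the representation of $h$ by last passage values in the Airy line ensemble. For Lemma \ref{lem:regular} it is essential that the constant $2\Lambda$ below does not depend on $a$.

\begin{proposition}\label{pr:lower}
Let $K,\Lambda\ge1$, and let $\bar h$ be the profile at time $1$ started from $\bar f(y)=2K(1+|y|)$. Suppose that, with positive probability, $\bar h(x)\le\Lambda(1+|x|)$ for all $x$. Then for all $a,M\ge1$ there is $c>0$ such that
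\[
 \P\big\{h\in E,\text{ and }h(x)\le2\Lambda(1+|x|)\text{ for all }x\in\R\big\}\ge c\,m_a(E)
\]
for all continuous $f\le\bar f$ with $f(0)\ge-K$, and all Borel sets $E$ of functions $g\in C([-a,a])$ that satisfy $-M\le g(x)\le\Lambda(1+|x|)$ on $[-a,a]$.
\end{proposition}

We first recall some facts about the Airy sheet $S(u,x)=\cL(u,0;x,1)$ and the parabolic Airy line ensemble $\cA_1>\cA_2>\cdots$.

\begin{itemize}
\item[(i)] (\textsc{Corwin and Hammond} \cite{CH}.) Given the rest of the ensemble, $\cA_1$ on a compact interval is a Brownian bridge conditioned to stay above $\cA_2$.
\item[(ii)] (\cite[Section 8]{DOV}; \textsc{Dauvergne and Vir\'ag} \cite[Theorem 1.21 and Definition 1.22]{DV}.) The sheet can be realized as a function of $\cA$, as follows. First, $S(0,\cdot)=\cA_1$. Next, let $u>0$ be rational and $u_k=(-\sqrt{k/(2u)},k)$. Then a.s., for all $x$ and $x'$,
\[
 S(u,x)-S(u,x')=\lim_{k\to\infty}\big(\cA[u_k\to(x,1)]-\cA[u_k\to(x',1)]\big).
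\]
The additive constant is recovered by an ergodic average over $x'\to-\infty$, so $S(u,x)$ is a function of the ensemble on $]-\infty,x]$. Finally, $S(-u,-x)$ is obtained in the same way from the reflected ensemble $\cA(-\,\cdot)$. About the last passage values we need only that
\begin{equation}\label{eq:lpp}
 \cA[u_k\to(x,1)]-\cA_1(x)=\max_{-\sqrt{k/(2u)}\le y\le x}\big(\cA[u_k\to(y,2)]-\cA_1(y)\big),
\end{equation}
and that $\cA[u_k\to(y,2)]$ does not involve $\cA_1$.
\item[(iii)] Events of the form $\{S\le\psi\text{ on }\Sigma\}$, with $\Sigma\subseteq\R^2$ and $\psi$ continuous, and finite intersections of such events, are positively correlated. Indeed, $S$ is a limit in law of rescaled exponential last passage times \cite{DV}. These are increasing functions of independent variables, and association passes to limits in law \cite{EPW}.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{pr:lower}]
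Let $h^+(x)$ and $h^-(x)$ be the suprema of $f(u)+S(u,x)$ over $u\ge0$ and over $u\le0$. Then $h=h^+\vee h^-$, and rational $u$ suffice. Put $D^\pm=h^\pm-\cA_1\ge f(0)$. By \eqref{eq:lpp}, $D^+$ is nondecreasing, and by reflection $D^-$ is nonincreasing. We shall start from a configuration in which $h$ is low, and then raise the top line.

\medskip
\emph{Step 1: A low configuration.} Let $W=[-a-1,a+1]$. For large $n$, {\bf L3} shows that with positive probability $\bar f(u)+S(u,x)\le-M-2$ for all $|u|\ge n$ and $x\in W$. The Tracy--Widom law is unbounded below and $S$ is continuous. So each point of $[-n,n]\times W$ has a neighborhood on which the same inequality holds with positive probability. By compactness, (iii) and the hypothesis, the following has positive probability:
\begin{equation}\label{eq:low}
 \bar h\le-M-2\ \text{ on }W,\qquad\bar h(x)\le\Lambda(1+|x|)\ \text{ on }\R .
\end{equation}
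Note that $h\le\bar h$. Choose $\delta\in\,]0,1[$ and $M_1$ so that, with positive probability, \eqref{eq:low} holds and $\cA_1-\cA_2\ge\delta$ and $|\cA_1|\le M_1$ on $W$.

As $f$ varies, the functions $h^\pm$ are a.s.\ equicontinuous on $W$, because the relevant $u$ lie in a random compact set that does not depend on $f$. So there is $\rho\in\,]0,1/2[$ such that, still with positive probability, each of $\cA_1$, $h^+$ and $h^-$ also oscillates by at most $\delta/4$ on $[a,a+2\rho]$ and on $[-a-2\rho,-a]$, for all admissible $f$. Call the resulting event $\Omega_0$; it does not depend on $f$.

Set $a_1=a+\rho$, $b=a+2\rho$ and $D_*=D^+(-b)\vee D^-(b)$. On $\Omega_0$, the monotonicity of $D^\pm$ gives
\begin{equation}\label{eq:Dstar}
 \cA_1+D_*\le h\le-M-2\ \text{ on }[-b,b],\qquad-K\le D_*\le M_1 .
\end{equation}

\emph{Step 2: Resampling.} Obtain $\hat\cA$ from $\cA$ by resampling the top line on $[-b,b]$ according to (i). Put hats on the quantities built from $\hat\cA$. Then $\hat h$ has the law of $h$, and $\hat D^+=D^+$ on $]-\infty,-b]$. We claim that, for $x_0\le x$,
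\begin{equation}\label{eq:sko}
 \hat D^+(x_0)\le\hat D^+(x)\le\hat D^+(x_0)\vee\max_{[x_0,x]}\big(h^+-\hat\cA_1\big).
\end{equation}
Fix a rational $u>0$. The number $c_k=S(u,-b)-\cA[u_k\to(-b,1)]$ is the same for both ensembles. Let $D_k(x)=c_k+\cA[u_k\to(x,1)]-\cA_1(x)$. These functions are monotone, so they converge locally uniformly to the continuous function $S(u,\cdot)-\cA_1$. The same holds with hats. By \eqref{eq:lpp}, $c_k+\cA[u_k\to(y,2)]\le D_k(y)+\cA_1(y)$. Applying \eqref{eq:lpp} to $\hat\cA$, we get
\[
 \hat D_k(x_0)\le\hat D_k(x)\le\hat D_k(x_0)\vee\max_{[x_0,x]}\big(D_k+\cA_1-\hat\cA_1\big).
\]
Let $k\to\infty$, add $f(u)$, and take the supremum over $u$. This proves \eqref{eq:sko}. The mirror statements hold for $\hat D^-$.

\medskip
\emph{Step 3: Raising the top line.} Condition on $\cA$, and suppose that $\Omega_0$ occurs. By (i), the law of $\hat\cA_1$ on $[-b,b]$ dominates the free bridge law restricted to paths above $\cA_2$. We impose two requirements and estimate their probability under the free bridge law.

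First, on $[-b,-a_1]$ we require $\hat\cA_1$ to stay within $\delta/4$ of the affine function that goes from $\cA_1(-b)$ to $-D_*$. We impose the mirror condition on $[a_1,b]$. By \eqref{eq:Dstar}, these affine functions increase towards the center, and the requirement has probability at least $c$. It implies that $\hat\cA_1\ge\cA_1-\delta/2>\cA_2$ on both intervals. Let
\[
 D_0=\hat D^+(-a_1)\vee\hat D^-(a_1).
\]
By (ii), $D_0$ does not depend on $\hat\cA_1$ inside $]-a_1,a_1[$. By \eqref{eq:sko} with $x_0=-b$, its mirror image, and the oscillation bounds, $D_*\le D_0\le D_*+\delta/2$. Given the two outer pieces, $\gamma=\hat\cA_1+D_0$ is thus a Brownian bridge on $[-a_1,a_1]$ with end values in $[-1,1]$.

Second, we require that
\begin{equation}\label{eq:req}
 \gamma\in E,\qquad\text{and}\qquad-M-1\le\gamma(x)\le\Lambda(1+|x|)+1\ \text{ on }[-a_1,a_1].
\end{equation}
The functions in $E$ have bounded end values, so the law of $\gamma|_{[-a,a]}$ has $m_a$-density at least $c$ on $E$. Given this restriction, the two remaining bridges of length $\rho$ stay within distance $1$ of their chords with a fixed positive probability. So \eqref{eq:req} has conditional probability at least $c\,m_a(E)$. By \eqref{eq:Dstar}, it implies $\hat\cA_1=\gamma-D_0\ge-M-2-D_*\ge\cA_1$ on $[-a_1,a_1]$. A path that meets both requirements therefore lies above $\cA_2$. Hence, under the true law, $\Omega_0$ and both requirements hold with probability at least $c\,m_a(E)$.

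\medskip
\emph{Step 4: The new profile.} We work on this event. On $[-a_1,a_1]$ we have $h-\hat\cA_1\le-M-2-\gamma+D_0\le D_0$. By \eqref{eq:sko} and its mirror image, $\hat D^+\vee\hat D^-=D_0$ on this interval. Thus $\hat h=\gamma$ there, and in particular $\hat h\in E$.

For $x\in[-b,-a_1]$ we have $\hat D^+(x)\le D_0$. The mirror image of \eqref{eq:sko} then gives
\[
 \hat h(x)\le\big(\hat\cA_1(x)+D_0\big)\vee\max_{y\in[x,-a_1]}\big(h(y)+\hat\cA_1(x)-\hat\cA_1(y)\big)\le1,
\]
because $\hat\cA_1$ is within $\delta/4$ of an increasing function that is at most $-D_*$. The same bound holds on $[a_1,b]$.

Finally, $\hat\cA_1\ge\cA_1-1$ everywhere. By \eqref{eq:sko} with $x_0=-b$ and the monotonicity of $D^+$, we have $\hat D^+\le D^++1$, and likewise $\hat D^-\le D^-+1$. So $\hat h\le h+1$ outside $[-b,b]$. Altogether, $\hat h(x)\le\Lambda(1+|x|)+1\le2\Lambda(1+|x|)$ for all $x\in\R$.
\end{proof}

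\end{document}
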